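\documentclass[oneside,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Condition}
\newtheorem{nota}[thm]{Notation}
\newcommand{\nn}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Pin}{P_{\rm in}}
\newcommand{\Pout}{P_{\rm out}}
\newcommand{\Pad}{P^{\rm ad}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}
\title{On Pair Creation in Ultrarelativistic Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Dirac equation in the field of two colliding nuclei yields the pair creation cross section which Landau and Lifshitz obtained in 1934 from lowest order perturbation theory. The nuclei are extended, their charges are arbitrary and their Coulomb fields are unscreened. At fixed impact parameter $b$ and Lorentz factor $\gamma\to\infty$ the mean number of pairs is $n(b)\ln\gamma^2+o(\ln\gamma)$, with an explicit coefficient containing all orders in the charges. In particular, pairs are created with probability tending to one.
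\end{abstract}

\tableofcontents

\section{Introduction}

A classical field can lift electrons out of the Dirac sea. The strongest fields at our disposal are those of two colliding heavy nuclei. In a slow collision a bound state may cross the spectral gap and carry one particle with it. Pickl and D\"urr \cite{PD} proved that this mechanism works for a slowly switched electric potential of compact support. The pairs which are seen in large numbers at heavy ion colliders \cite{CK} come from the opposite regime, where the nuclei are very fast. We treat that regime here. We use the true fields of the nuclei, and we follow the whole sea rather than a single wavefunction.

The classical prediction is due to Landau and Lifshitz \cite{LL}; see also Bhabha \cite{Bh} and Racah \cite{Ra}. For nuclei with charge numbers $Z_1,Z_2$ and Lorentz factor $\gamma$ in the collider frame it reads
\begin{equation}\label{LLf}
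\sigma_{\rm tot}\sim\frac{28}{27\pi}\,\frac{(Z_1\alpha)^2(Z_2\alpha)^2}{m^2}\,\ln^3\gamma^2 .
\end{equation}
This is the lowest order in $Z_j\alpha$. But $Z\alpha\approx0.6$ for lead, and the lowest order ``probability'' for a pair exceeds one at large $\gamma$.

To go beyond perturbation theory, Segev and Wells \cite{SW}, Baltz and McLerran \cite{BM} and Eichmann et al.\ \cite{ERSG} put $\gamma=\infty$ from the start. The fields become $\delta$-functions on two light fronts and the Dirac equation can be solved. That model, however, has no S-matrix on Fock space \cite{Aste}. It must be regularized by hand, and it misses particles which move along with a nucleus as well as large impact parameters \cite{BGMP}. Different treatments gave different higher order corrections \cite{ISS,LM}. Even in lowest order, a widely used formula for the dependence on the impact parameter had to be corrected by Lee, Milstein and Serbo \cite{LMS}.

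The mathematical work on the second quantized external field problem concerns mainly the construction of the evolution and of the states; see \cite{Th,DDMS,DM,BWW}. To our knowledge no high energy formula for colliding nuclei has been proved. We solve the problem at finite $\gamma$ and take the limit at the end. This gives (\ref{LLf}), the impact parameter law of \cite{LMS}, and the all-orders law at fixed impact parameter. The formulas belong to the physics literature, and our contribution is their proof. We do not obtain the term of order $\ln^2\gamma$ in the cross section, which is the subject of \cite{ISS,LM}. Point nuclei, recoil and the interaction between the created particles are not considered.

The picture behind the proof is that of Bjorken, Kogut and Soper \cite{BKS}. The vacuum of a nucleus differs from the free vacuum by a cloud of virtual pairs. At transverse distance $r$ the field of a fast nucleus is a sheet of thickness $r/\gamma$. The cloud is not contracted in this way. It has parts of every thickness between $r/\gamma$ and the Compton wavelength, and all dyadic ranges of thickness carry equal weight. When the sheet of the other nucleus passes through, it multiplies the wavefunctions by a phase, and the part of the cloud which no longer fits is set free. The thickness gives one logarithm in (\ref{LLf}). The distances to the two nuclei give the other two.

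Section \ref{result} states the theorems and Section \ref{skeleton} outlines the proof.

\section{The Result}\label{result}

\begin{nota}\rm
We set $\hbar=c=m=1$ and work in $L^2(\RR^3,\mathbb C^4)$. Let $p=-i\nabla$ and $D_0=\alpha\cdot p+\beta$, and let $P_0$ be the negative spectral projection of $D_0$. We write $x=(x_\perp,z)$, $y=(y_\perp,z')$, $s=|x-y|$, $\jp x=(1+|x|^2)^{1/2}$ and
$$\lg s=\ln(2+1/s).$$
Operators are identified with their kernels, and a function of $(x,y)$ multiplies a kernel pointwise. The Hilbert--Schmidt norm is $|\cdot|$ for matrices and $\|\cdot\|_2$ for operators. The constants $C,c>0$ may change from line to line. Unless stated otherwise they, and the constants in $\lesssim$ and $\asymp$, do not depend on the velocities or on the impact parameter.
\end{nota}

\begin{con}\label{cond}
For $j=1,2$ the potential $V_j$ is real, smooth and radial, $V_j(x)=-\nu_j/|x|$ outside some ball, and $0$ is not an eigenvalue of $D_0+V_j$.
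\end{con}
The number $\nu_j$ stands for $Z_j\alpha$, and it may have any size.

Let $\bb_1=0$, $\bb_2=\bb\in\RR^2$ and $b=|\bb|$. The nuclei move along $X_1(t)=(\bb_1,v_1t)$ and $X_2(t)=(\bb_2,-v_2t)$, where $0<v_j<1$. Put $\gamma_j=(1-v_j^2)^{-1/2}$ and
$$z_1=z-v_1t,\qquad z_2=-z-v_2t,\qquad x^{(j)}=(x_\perp-\bb_j,\gamma_jz_j).$$
The boosted potentials are $A_j^0=\gamma_jV_j(x^{(j)})$ and $A_j=\dot X_jA_j^0$. Let $U(t,t')$ be the unitary propagator of
\begin{equation}\label{dirac}
H(t)=D_0+W_1(t)+W_2(t),\qquad W_j=A_j^0-\alpha\cdot A_j .
\end{equation}
Consider the equation with nucleus $j$ alone, and those of its solutions which have negative energy in the rest frame of that nucleus. Let $P_j(t)$ project onto their values at time $t$. This is the Dirac sea of nucleus $j$; for an overcritical nucleus it is a charged vacuum. When the nuclei are far apart, $P_1+P_2-P_0$ looks like $P_j$ near nucleus $j$ and like $P_0$ elsewhere.

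\begin{thm}\label{exist} (Incoming and Outgoing Vacuum)\\
Assume Condition \ref{cond}. The norm limits
$$P_{\rm out/in}=\lim_{t\to\pm\infty}U(0,t)\big(P_1(t)+P_2(t)-P_0\big)U(t,0)$$
exist and are orthogonal projections, and $Q=\Pout-\Pin$ is Hilbert--Schmidt. As operators on the space of solutions they do not change under boosts along the $z$-axis which keep $0<v_j<1$.
\end{thm}

Hence the incoming vacuum is a vector in the outgoing Fock space \cite[Ch.~10]{Th}. It contains on average $\|Q\|_2^2$ particles, bound electrons included. We use the collider frame $v_1=v_2=v$, $\gamma_1=\gamma_2=\gamma$, and define the mean number of pairs and the total cross section by
$$N(b,\gamma)=\tfrac12\|Q\|_2^2,\qquad \sigma_{\rm tot}(\gamma)=\int N(b,\gamma)\,d^2b .$$
Throughout, $L=\ln\gamma^2$.

The answer involves the eikonal phases
$$\chi_j(x_\perp)=\int_\RR\big(V_j(x_\perp-\bb_j,z)-V_j(0,z)\big)\,dz$$
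and the transverse Dirac operator $M=\alpha_\perp\cdot p_\perp+\beta$, for which $M^2=1-\Delta_\perp$. For $0<\lambda<1$ and $x_\perp\neq y_\perp$ put
\begin{align*}
K_\lambda[\chi](x_\perp,y_\perp)&=\frac1{2\pi}\int_0^\infty\big(Me^{-\lambda uM^2}e^{i\chi}e^{-(1-\lambda)uM^2}M\big)(x_\perp,y_\perp)\,du,\\
\varrho_1(x_\perp)&=\frac12\int_0^1\!\!\int\big|e^{i\chi_2(x_\perp)}-e^{i\chi_2(y_\perp)}\big|^2\,\big|K_\lambda[\chi_1](x_\perp,y_\perp)\big|^2\,d^2y_\perp\,d\lambda .
\end{align*}
Define $\varrho_2$ by exchanging $1$ and $2$, and let $n(b)=\frac12\int(\varrho_1+\varrho_2)\,d^2x_\perp$.

\begin{thm}\label{main} (Number of Pairs at High Energy)\\
Assume Condition \ref{cond} and let $\gamma\to\infty$.
\begin{itemize}
\item[(i)] For every fixed $b\ge0$ the number $n(b)$ is finite and $N(b,\gamma)=n(b)L+o(L)$.
\item[(ii)] Uniformly in $b\ge1$,
$$b^2N(b,\gamma)=\frac{56}{9\pi^2}\nu_1^2\nu_2^2\,I(b)+o(L^2),\qquad I(b)=\int_0^{\ln b}(L-\ln b-u)_+\,du .$$
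\item[(iii)] $\displaystyle\sigma_{\rm tot}(\gamma)=\frac{28}{27\pi}\nu_1^2\nu_2^2L^3+o(L^3)$.
\end{itemize}
\end{thm}
Here $2I(b)$ equals $(2L-3\ln b)\ln b$ for $b\le\gamma$ and $(L-\ln b)^2$ for $\gamma\le b\le\gamma^2$, as in \cite{LMS}.

\begin{cor}\label{cor} (Pair Creation with Probability One)\\
Let $\nu_1\nu_2\ne0$ and fix $b$. Then $n(b)>0$, and the number of pairs divided by $L$ converges in probability to $n(b)$. The probability that no pair is created is at most $\gamma^{-2n(b)+o(1)}$.
\end{cor}

\section{Skeleton of the Proof and Content of Sections}\label{skeleton}

Put $r_j=\jp{x_\perp-\bb_j}$. The local thickness of sheet $j$ is $\ell_j=r_j/\gamma_j$. The proof has two parts.
\begin{enumerate}
\item[(1)] We describe the sea of one nucleus uniformly in its velocity.
\item[(1.1)] Points which are simultaneous in the collision are almost lightlike separated in the rest frame. We therefore need the Green's function at large imaginary energy, with a different accuracy for each spinor block (Section \ref{green}).
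\item[(1.2)] From it we get a pointwise bound on the cloud, and the limiting form of the cloud on scales between $\ell_j$ and $1$ (Section \ref{vacuum}).
\item[(2)] We propagate the sea through the collision. Of the true evolution we use only unitarity, covariance and finite propagation speed.
\item[(2.1)] We glue the two seas together so that the error is bilinear in the two fields. Where both sheets are thin the approximation jumps at $t=0$, and the jump is the main term of $Q$ (Section \ref{propag}).
\item[(2.2)] For moderate $b$ the collider frame suffices. For larger $b$ we treat the neighbourhood of each nucleus in a frame of its own. For very large $b$ the collision is adiabatic (Section \ref{proof}). The numerical constant is computed in the Appendix.
\end{enumerate}

\section{The Green's Function of a Nucleus at Rest}\label{green}

Let $V$ be one of the $V_j$ and let $f(x)=\jp x^{-2}$. Then $V^2+|\nabla^kV|\lesssim f$ for $k=1,2,3$, and $f(x+h)\lesssim\jp h^2f(x)$. In this section $d=|x-y|$ and $\nn=(x-y)/d$. A bar denotes the mean over the segment from $y$ to $x$; thus $d\bar f\le\pi$. Let $G(\omega)=(D_0+V-\omega)^{-1}$ and $G_0(\omega)=(D_0-\omega)^{-1}$. With $\kappa=\sqrt{1+\eta^2}$,
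$$G_0(i\eta;x,y)=\mathcal G\,g(x-y),\qquad g(x-y)=\frac{e^{-\kappa d}}{4\pi d},\qquad\mathcal G=\beta+i\eta+i\alpha\cdot\nn\Big(\kappa+\frac1d\Big).$$
Below, $\eta_0\ge1$ is a large constant depending on $V$.

\begin{lem}\label{rough} (Rough Bounds)\\
(a) Let $\epsilon>0$. For $\omega$ in a compact subset of the resolvent set,
$$|G(\omega;x,y)|\le Cd^{-2}e^{-({\rm Re}\sqrt{1-\omega^2}-\epsilon)d}.$$
(b) For real $|E|\le\|V\|_\infty$ and $|\eta|\ge\eta_0$ we have $|G(E+i\eta;x,y)|\lesssim d^{-2}e^{-\kappa d/2}$.
\end{lem}
\pf We have $|x|^{-2}e^{-\delta|x|}*|x|^{-2}\lesssim\delta^{-1}|x|^{-2}$. So the Born series around $G_0(i\eta)$ gives (b), and the series around $G_0(\omega)$ gives (a) when $\|V\|_\infty$ is small. In general write $V=V'+V''$ with $V'$ small and $V''$ compactly supported. Expand $G$ around the resolvent $G'$ of $D_0+V'$, up to the remainder $G'V''G'V''GV''G'V''G'$. Here $V''G'V''G'(\cdot,y)$ is square integrable, with a norm that decays in $y$ at the required rate, and $G$ is bounded. \qed

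\begin{lem}\label{eik} (Eikonal Approximation)\\
Let $E$ be real, $|E|\le\|V\|_\infty$, $|\eta|\ge\eta_0$ and $\kappa d\ge1$. Put $\sigma={\rm sgn}\,\eta$, $\vartheta=-\sigma d(\bar V-E)$, $\Lambda_{\pm1}=\frac12(1\pm\sigma\alpha\cdot\nn)$ and
\begin{align*}
q&=d\bar f+E^2d+|V(x)-E|,\\
q'&=\int_0^df(y+l\nn)\sqrt{l/d}\;dl+|\bar V-E|+\frac q{\sqrt{\kappa d}}\lesssim q .
\end{align*}
Then for $\mu,\mu'=\pm1$
$$\big|\Lambda_\mu\big(G(E+i\eta)-e^{i\vartheta}G_0(i\eta)\big)(x,y)\Lambda_{\mu'}\big|\lesssim g(x-y)\,e^{\frac d{8\kappa}+Cq}\,(\kappa d)^{\frac{\mu+\mu'}4}\,q .$$
If $\mu'=1$, the last factor $q$ may be replaced by $q'$.
\end{lem}
\pf Let $\tilde V=V-E$. Multiplying the two first order operators gives
$$G(E+i\eta)=(D_0-\tilde V+i\eta)(-\Delta+\kappa^2+\mathcal W)^{-1},\qquad\mathcal W=2i\eta\tilde V-\tilde V^2+i\alpha\cdot\nabla V .$$
By the Feynman--Kac formula \cite{Si} the last resolvent has the kernel $g(x-y)\Phi(x)$, where
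$$\Phi(x)=\EE\Big[{\rm T}\exp\Big(-\int_0^T\mathcal W(Y_t)\,dt\Big)\Big],\qquad Y_t=y+l_t\nn+B_t,\qquad l_t=\frac{td}T .$$
Here ${\rm T}\exp$ is the ordered exponential. The variable $T$ has density proportional to $T^{-3/2}e^{-d^2/4T-\kappa^2T}$, and $B$ is a Brownian bridge of duration $T$ with generator $\Delta$. One has $\EE e^{aT}=e^{(\kappa-\sqrt{\kappa^2-a})d}$. In particular $2\kappa T/d$ has mean $1$ and variance $1/(\kappa d)$, and its moments are bounded for $\kappa d\ge1$.

A Gaussian average of $f$ around a point is at most a constant times the value of $f$ at that point, whatever the variance. So $\EE\int f(Y_t)dt\lesssim d\bar f/\kappa\lesssim1/\kappa$ for all $x,y$. For large $\eta_0$, Khas'minskii's lemma \cite{Si} gives $\EE\exp(C\int f(Y_t)dt)\le2$. Apart from $-\tilde V^2$ the matrix $\mathcal W$ is anti-Hermitian, and $\tilde V^2\lesssim f+E^2$. Hence the ordered exponential is dominated by a random variable of $L^2$ norm $\lesssim e^{Cq}$. For the rest of the proof $\lesssim$ may hide this factor and powers of $1+d/\kappa$.

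{\it Angular derivatives.} In every $L^p$ norm with $p<\infty$,
$$\int_0^Tl_t^kf(Y_t)\,dt\lesssim\frac1\kappa\int_0^dl^kf(y+l\nn)\,dl .$$
The law of $(T,B)$ does not depend on $\nn$. So the gradient $\nabla_\nn$ on the sphere inserts factors $l_t\nabla\mathcal W$, and $|\nabla\mathcal W|+|\nabla^2\mathcal W|\lesssim\kappa f$. Write $\Phi=\Phi_0+\Phi_1$, where the scalar $\Phi_0$ is defined without the term $i\alpha\cdot\nabla V$. By the Schwarz inequality,
\begin{equation}\label{ang}
\frac{|\nabla_\nn\Phi_0|}d\lesssim q',\qquad\frac{|\nabla_\nn^2\Phi|}{d^2}\lesssim q\Big(1+\frac1d\Big),\qquad|\Phi_1|+\frac{|\nabla_\nn\Phi_1|}d\lesssim\frac q\kappa .
\end{equation}

{\it The phase.} The exponent in $\Phi_0$ is
$$i\vartheta\,\frac{2|\eta|T}d-2i\eta\int_0^T\big(V(Y_t)-V(y+l_t\nn)\big)dt+\int_0^T\tilde V(Y_t)^2dt .$$
In $L^2$, the first term differs from $i\vartheta$ by $O(|\vartheta|((\kappa d)^{-1/2}+\kappa^{-2}))$. The second is $O(\int_0^df\sqrt{l/\kappa}\,dl)$ and the third is $O(q/\kappa)$. Therefore
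\begin{equation}\label{phase}
|\Phi_0-e^{i\vartheta}|\lesssim\sqrt{d/\kappa}\;q' .
\end{equation}

{\it The radial derivative.} On the ray $y+l\nn$ we have
$$-\partial_l^2\Phi+2\kappa\partial_l\Phi+\mathcal W\Phi=l^{-2}\Delta_\nn\Phi .$$
For $\Xi=\partial_l\Phi+i\sigma\tilde V\Phi$ this becomes
$$(2\kappa+i\sigma\tilde V-\partial_l)\Xi=l^{-2}\Delta_\nn\Phi+i\big(2\sigma(\kappa-|\eta|)\tilde V-\alpha\cdot\nabla V-\sigma\partial_lV\big)\Phi .$$
Use (\ref{ang}) at the points $l\ge d$, together with $f(x)\lesssim q(1+1/d)\lesssim\kappa q$. The right side is then $\lesssim q(1+1/d)e^{\kappa(l-d)}$. Moreover $\Xi=O(le^{\kappa l})$, since $g\Phi$ and its gradient are bounded at infinity. Integrating from infinity we get
\begin{equation}\label{rad}
|\Xi(x)|\lesssim\frac q\kappa\Big(1+\frac1d\Big)\lesssim\frac q{\sqrt{\kappa d}} .
\end{equation}

{\it Conclusion.} Applying $D_0-\tilde V+i\eta$ to $g\Phi$ yields
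$$g^{-1}(G-e^{i\vartheta}G_0)=\mathcal G(\Phi_0-e^{i\vartheta})-\frac id\,\alpha\cdot\nabla_\nn\Phi_0+\mathcal G\Phi_1-2\tilde V\Lambda_1\Phi-i\alpha\cdot\nn\,\Xi-\frac id\,\alpha\cdot\nabla_\nn\Phi_1 .$$
The blocks of $\mathcal G$ with $\mu+\mu'=2,0,-2$ have sizes $\kappa$, $1$ and $\kappa^{-1}+d^{-1}$. The second term has only blocks with $\mu+\mu'=0$. By (\ref{ang}) and (\ref{phase}) the first two terms obey the claimed bound with $q'$. By (\ref{ang}) and (\ref{rad}) the other four are $O(q)$ for $\mu=1$ and $O(q/\sqrt{\kappa d})$ for $\mu=-1$. Since $q\le\sqrt{\kappa d}\,q'$, the lemma follows. \qed

\section{The Vacuum of a Moving Nucleus}\label{vacuum}

Following Schwinger \cite{Sch} and Deckert and Merkl \cite{DM}, we compare $P_j$ with the free sea dressed by a gauge phase. Integrating along the straight segment, put
$$\varphi_j(t;x,y)=\int_y^xA_j(t,w)\cdot dw,\qquad R_j(t)=P_j(t)-e^{i\varphi_j}P_0 .$$
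The operator $k_j=D_0+W_j-\dot X_j\cdot p$ generates the translations along the world line of nucleus $j$. It is therefore unitarily equivalent to $\gamma_j^{-1}(D_0+V_j)$, and as a principal value
\begin{equation}\label{sign}
P_j=\frac12-\frac1{2\pi}\int_\RR(k_j-i\eta)^{-1}d\eta .
\end{equation}
Without $W_j$ this formula gives $P_0$. The resolvent identity shows that $P_j-P_0$ is compact. As $|P_0(x,y)|\lesssim s^{-3}e^{-cs}$, the operator $R_j$ is compact as well. So it has no part supported on the diagonal, and it suffices to bound its kernel for $x\ne y$.

The electric and magnetic fields of nucleus $j$ are bounded by a constant times $F_j=\gamma_jf(x^{(j)})$.

\begin{prop}\label{bound} (Bound on the Cloud)
$$|R_j(t;x,y)|\lesssim\bar F_j\;s^{-1}\lg s\;e^{-cs}.$$
\end{prop}
\pf By reflection it suffices to take $j=1$. We drop the index, so in this proof and the next $\gamma$ means $\gamma_1$. In the rest frame the two events have positions $\hat x=x^{(1)}$, $\hat y=y^{(1)}$ and time difference $\tau=-v(\hat x_3-\hat y_3)$. We use the notation of Section \ref{green} for $\hat x,\hat y$. Then $d^2-\tau^2=s^2$ and $\bar F=\gamma\bar f$. Spinors transform with $\Gamma=(\gamma(1+v\alpha_3))^{1/2}$.

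For $|\tau|<d$ the kernel of $e^{-i\tau(D_0+V)}1(D_0+V<0)$ equals
$$-\frac1{2\pi i}\int e^{-i\tau\omega}G(\omega;\hat x,\hat y)\,d\omega .$$
The contour runs upwards in a vertical strip and separates the negative from the positive spectrum. For $\tau\in i\RR_+$ this is the spectral theorem. By Lemma \ref{eik} both sides are analytic for ${\rm Im}\,\tau>0$, $|{\rm Re}\,\tau|<d$, so the identity extends to real $\tau$. Choose $\delta\le\frac12$ with $[-\delta,\delta]$ in the resolvent set. Since $\varphi=-\tau\bar V$, we get for $|\bar V|\le\delta$
\begin{equation}\label{rep}
R(x,y)=-\frac{e^{i\varphi}}{2\pi}\int_\RR e^{\tau\eta}\,\Gamma\big(G(\bar V+i\eta)-G_0(i\eta)\big)(\hat x,\hat y)\,\Gamma\,d\eta .
\end{equation}

{\it The range $|\eta|\ge\max(\eta_0,1/d)$.} Use Lemma \ref{eik} with $E=\bar V$. Then $\vartheta=0$, and $q\lesssim d\bar f$ by Jensen's inequality. The part $\tau\eta\le0$ contributes at most
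$$C\gamma\bar f\int\sqrt{\kappa d}\,e^{-\kappa d/2}d\eta\lesssim\gamma\bar f\,d^{-1}e^{-d/4},$$
which suffices because $d\ge s$. For $\tau\eta>0$ substitute $u=d/\kappa$. Then $\kappa d-\tau\eta\ge u/2+s^2/(4u)$, and $\kappa d=(d/s)^2s^2/u$. So the block $(\mu,\mu')$ of $e^{\tau\eta}(G-G_0)$ has an integral bounded by a constant times
\begin{equation}\label{uint}
d\bar f\,\Big(\frac ds\Big)^{\frac{\mu+\mu'}2}\int_0^\infty\Big(\frac{s^2}u\Big)^{\frac{\mu+\mu'}4}e^{-\frac14(u+s^2/u)}\frac{du}{u^2}\lesssim d\bar f\,\Big(\frac ds\Big)^{\frac{\mu+\mu'}2}\frac{e^{-s/4}}{s^2}.
\end{equation}
On the other hand
$$|\Gamma\Lambda_\mu|^2=2\gamma\Big(1-\mu\frac{|\tau|}d\Big)\lesssim\gamma\Big(\frac sd\Big)^{1+\mu}.$$
Thus every block contributes $\lesssim\gamma\bar fs^{-1}e^{-s/4}$.

{\it The range $|\eta|\le\max(\eta_0,1/d)$.} Write $G(\bar V+i\eta)-G_0(i\eta)=-G(\bar V+i\eta)(V-\bar V)G_0(i\eta)$. With $l=|\hat x-w|+|w-\hat y|\ge d$ we have $|V(w)-\bar V|\lesssim\bar f\,l\jp l^2$. Also ${\rm Re}\sqrt{1-(\bar V+i\eta)^2}\ge\sqrt{3/4+\eta^2}$. Lemma \ref{rough} now gives
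$$e^{|\eta|d}\,|G-G_0|\lesssim\bar f\int\frac{l\,e^{-cl}\,d^3w}{|\hat x-w|^2|w-\hat y|^2}\lesssim\bar f\,\lg d\;e^{-cd}.$$
The integral over this range of $\eta$ obeys the claimed bound.

If $|\bar V|>\delta$, then $\hat x,\hat y$ lie in a fixed ball and $\bar f\gtrsim1$. In the term with $G$ we replace the piece $|\eta|\le\eta_0$ of the contour by a path through $0$. On these bounded paths both resolvent kernels equal $G_0(0)+O(1/d)$. The two terms $G_0(0)$ cancel by Cauchy's theorem. The remaining pieces are estimated as before. \qed

Let $\Pi_\pm=\frac12(1\pm\alpha_3)$. For transverse momenta $p,p'$,
\begin{equation}\label{MM}
M(p)M(p')=1+p\cdot p'+(p\times p')\,\alpha_1\alpha_2+\alpha\cdot(p-p')\,\beta .
\end{equation}
The four matrices $1,\alpha_1\alpha_2,\alpha_1\beta,\alpha_2\beta$ commute with $\Pi_\pm$, and on the range of either projection they are orthogonal with respect to the trace. Heat kernels are real. Hence
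$$|K_\lambda[-\chi]|^2=|K_\lambda[\chi]|^2=2|\Pi_\pm K_\lambda[\chi]|^2 .$$

\begin{prop}\label{limit} (Limit of the Cloud)\\
Let $t=0$, $z=\lambda\xi$ and $z'=-(1-\lambda)\xi$. Let $\xi\to0$ and $|\xi|/\ell_1\to\infty$. Then
$$|R_1(x,y)|=\frac{|K_\lambda[\chi_1](x_\perp,y_\perp)|}{\sqrt2\,|\xi|}+o\Big(\frac1{r_1|\xi|}\Big),\qquad|\Pi_-R_1(x,y)|=o\Big(\frac1{r_1|\xi|}\Big).$$
This holds uniformly in $x_\perp$, and for $\lambda$ and $|x_\perp-y_\perp|$ in compact subsets of $(0,1)$ and $(0,\infty)$. The same is true for nucleus $2$, with $\Pi_+$ in place of $\Pi_-$.
\end{prop}
\pf Let $\xi>0$; for $\xi<0$ the sign of $\chi$ is reversed. We have $d\asymp\gamma\xi$, $d/r\to\infty$, $\gamma\bar f\lesssim1/(r\xi)$ and $|\bar V|\lesssim d^{-1}\ln(d/r)$. In particular (\ref{rep}) applies. By the estimates of the previous proof, notably (\ref{uint}), it suffices to consider $\eta<0$ with $d/\kappa$ in a compact subset of $(0,\infty)$. We shall show that the errors in $\Gamma G\Gamma$ are $o(1/r)\gamma d^{-2}e^{-\kappa d}$. They then contribute $o(1/(r\xi))$ to (\ref{rep}).

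The plane $w_3=0$ separates $\hat x$ from $\hat y$. By Gauss' theorem
\begin{equation}\label{comp}
G(\hat x,\hat y)=\int_{w_3=0}G(\hat x,w)(-i\alpha_3)G(w,\hat y)\,d^2w,
\end{equation}
and likewise for $G_0$. Apply Lemma \ref{eik}, with $E=\bar V$ and base point $w$, to the first factor and to the adjoint of the second. Put $\rho=\jp{w-x_\perp}$. Since
$$g(\hat x-w)g(w-\hat y)\lesssim d^{-2}e^{-\kappa d-c\rho\min(\rho,d)},$$
powers of $\rho$ and the exponential factors in that lemma are harmless. On both segments $f(w+l\nn)\lesssim\rho^C(r+l)^{-2}$. Hence
$$q\lesssim\rho^C/r,\qquad q'\lesssim\rho^C(rd)^{-1/2}=\rho^C\,o(1/r).$$

On both segments $\Lambda_{\pm1}=\Pi_\mp+O(\rho/d)$. At each outer index this gives a factor $|\Gamma\Lambda_\mu|(\kappa d)^{\mu/4}\lesssim\rho\sqrt{\gamma/d}$. The two inner indices give a factor of order $d$ if both equal $1$, and $O(\rho^C/d)$ otherwise. So the errors of relative size $q$, which need an inner index $-1$, are negligible, and so are those of size $q'$. We may therefore replace each $G$ under the integral in (\ref{comp}) by $e^{i\vartheta}G_0$.

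The two phases add up to the integral of $V-\bar V$ along the broken path. Along the straight segment this integral vanishes. Let $w_*$ be the point where the straight segment meets the plane. At height $h$ the two paths are within $O(\rho|h|/d)$ of the vertical lines through $w$ and $w_*$. As $|\nabla V|\lesssim f$, the total phase is
$$\chi(w)-\chi(w_*)+O\big(\rho^Cd^{-1}\ln(d/r)\big).$$
Up to negligible errors, $\Gamma(G-G_0)\Gamma$ thus equals
$$\int\Gamma G_0(\hat x,w)(-i\alpha_3)G_0(w,\hat y)\Gamma\,\big(e^{i\chi(w)-i\chi(w_*)}-1\big)\,d^2w .$$

The last factor is $O(\rho^C/r)$, so only the leading order of the others is needed. Because $\xi\to0$, we may replace $\Gamma$ by $\sqrt{2\gamma}\,\Pi_+$ and $-i\alpha_3$ by $i\Pi_-$. Now $\Pi_\pm G_0\Pi_\mp=\Pi_\pm Mg$. With $u=\gamma\xi/(2|\eta|)$,
$$2|\eta|\,e^{|\eta|\hat x_3}g(\hat x-w)-e^{-\lambda uM^2}(x_\perp,w)\to0,$$
together with the transverse derivatives. The same holds for the second factor, with $1-\lambda$ in place of $\lambda$. Finally $e^{\tau\eta-|\eta|\gamma\xi}\to1$ and $|d\eta|/(4\eta^2)=du/(2\gamma\xi)$. So (\ref{rep}) becomes a phase times
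$$\xi^{-1}\,\Pi_+\big(K_\lambda[\chi]-e^{i\chi(w_*)}K_\lambda[0]\big).$$
Since $\int_0^\infty M^2e^{-uM^2}du=1$, the kernel $K_\lambda[0]$ vanishes off the diagonal. \qed

Passing to this limit in Proposition \ref{bound} we obtain, uniformly in $\lambda$ and with $s=|x_\perp-y_\perp|$,
\begin{equation}\label{Kbound}
|K_\lambda[\chi_j]|\lesssim r_j^{-1}s^{-1}\lg s\;e^{-cs},\qquad\hbox{hence}\qquad\varrho_j\lesssim(r_1r_2)^{-2}.
\end{equation}

\section{Propagation Estimates}\label{propag}

\subsection{The Adiabatic Approximation and Proof of Theorem \ref{exist}}

Let $\mathcal DP=i\partial_tP-[H(t),P]$, and let $\mathcal D_j$ be the same expression with nucleus $j$ alone. For smooth real $\varphi(t;x,y)$ the product rule gives $\mathcal D(e^{i\varphi}P)=e^{i\varphi}(\mathcal D_1P+\mathcal B_2[\varphi]P)$, and likewise with $1$ and $2$ exchanged. Here
$$\mathcal B_j[\varphi]P=-\alpha\cdot\big(\nabla_x\varphi-A_j(x)\big)P-P\,\alpha\cdot\big(\nabla_y\varphi+A_j(y)\big)-\big(\partial_t\varphi+A_j^0(x)-A_j^0(y)\big)P .$$
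The coefficients of $\mathcal B_j:=\mathcal B_j[\varphi_j]$ are weighted integrals of the field strength along the segment. So $|\mathcal B_j|\lesssim s\bar F_j$. Define
\begin{align}\label{Pad}
\Pad&=e^{i\varphi_2}P_1+e^{i\varphi_1}P_2-e^{i\varphi_1+i\varphi_2}P_0\\
&=e^{i\varphi_1+i\varphi_2}P_0+e^{i\varphi_2}R_1+e^{i\varphi_1}R_2 .\nonumber
\end{align}
From $\mathcal D_jP_j=0$ and Proposition \ref{bound} we get
\begin{equation}\label{S}
S:=\mathcal D\Pad=e^{i\varphi_2}\mathcal B_2R_1+e^{i\varphi_1}\mathcal B_1R_2,\qquad|S|\lesssim\bar F_1\bar F_2\,\lg s\;e^{-cs}.
\end{equation}

\noindent{\bf Proof of Theorem \ref{exist}: }Let $C_\gamma$ denote constants of polynomial growth in $\gamma_1\gamma_2$. By (\ref{S}),
\begin{equation}\label{Sfixed}
|S|\le C_\gamma\jp{x-X_1}^{-2}\jp{x-X_2}^{-2}\lg s\;e^{-cs},\qquad\|S(t)\|_2\le C_\gamma\jp{X_1-X_2}^{-2}.
\end{equation}
The kernel of
$$\Pad-(P_1+P_2-P_0)=(e^{i\varphi_2}-1)R_1+(e^{i\varphi_1}-1)R_2+(e^{i\varphi_1}-1)(e^{i\varphi_2}-1)P_0$$
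is bounded by $C_\gamma\jp{X_1-X_2}^{-1}s^{-1}e^{-cs}$. So this operator tends to zero in norm as $|t|\to\infty$. On test functions, the derivative of $U(0,t)\Pad(t)U(t,0)$ is $-iU(0,t)S(t)U(t,0)$. Hence the limits exist, uniformly in $\bb$, and
\begin{equation}\label{Qad}
Q=-i\int_\RR U(0,t)S(t)U(t,0)\,dt
\end{equation}
is Hilbert--Schmidt. For $P=P_1+P_2-P_0$, the difference $P^2-P$ is the anticommutator of $P_1-P_0$ and $P_2-P_0$. These are compact operators which are translated away from each other. So the limits are projections.

It remains to change the frame. Formula (\ref{Pad}) makes sense for pairs of space-time points, if each projection is extended as a solution in both variables and $\varphi_j$ is the line integral of the four-potential. The result is a covariant distribution. As a sum of smooth multiples of solutions, it can be restricted to products of planes of simultaneity. The Dirac operator in either variable turns it, on such a plane, into a function obeying the bound in (\ref{S}); the computation is the same.

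Let $\psi,\psi'$ be solutions with data in $C_c^\infty$. Move the plane $t=\pm T$ of one frame into the plane $t=\pm T$ of another, through the corresponding planes of the intermediate frames. On the supports of $\psi,\psi'$ the normal velocity of this motion is $O(T)$. The source has norm $O(T^{-2})$ by (\ref{Sfixed}). By Gauss' theorem $\langle\psi,\Pad\psi'\rangle$ changes by $O(1/T)$, so the limits agree. \qed

\subsection{The Sudden Approximation}

Where the sheets are thin, $\Pad$ is not accurate enough. There we use gauges in which the potential of each nucleus is small on one side of its sheet. Put
\begin{align*}
\chi_j^\pm(x_\perp,z)&=\int_{\mp\infty}^z\big(V_j(x_\perp,w)-V_j(0,w)\big)dw+\int_0^zV_j(0,w)\,dw,\\
\varphi_j^\pm&=v_j\big(\chi_j^\pm(x^{(j)})-\chi_j^\pm(y^{(j)})\big).
\end{align*}
The sign $\pm$ is always that of $t$. Let $\theta(x_\perp)$ be either zero or a standard smooth cutoff which equals $1$ for $|x_\perp|\le\rho_0$ and vanishes for $|x_\perp|\ge2\rho_0$, where $\rho_0\ge1$. Define
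$$P^\pm=\Pad+\theta\,\big[(e^{i\varphi_2^\pm}-e^{i\varphi_2})R_1+(e^{i\varphi_1^\pm}-e^{i\varphi_1})R_2\big].$$
Since $\mathcal D_1R_1=-e^{i\varphi_1}\mathcal B_1P_0$, we find $\mathcal DP^\pm=(1-\theta)S+S'$ with
\begin{align*}
S'={}&\theta\,e^{i\varphi_2^\pm}\mathcal B_2[\varphi_2^\pm]R_1+\theta\,e^{i\varphi_1}(e^{i\varphi_2}-e^{i\varphi_2^\pm})\mathcal B_1P_0\\
&+i(\alpha\cdot\nabla\theta)(e^{i\varphi_2^\pm}-e^{i\varphi_2})R_1+(1\leftrightarrow2).
\end{align*}
In the new gauge the vector potential is $-v_j\nabla_\perp\chi_j^\pm$ and the scalar potential is $V_j/\gamma_j$. We have $|\nabla_\perp V_j(x)|\lesssim\jp{x_\perp}\jp x^{-3}$. So the former, and the gradient of the latter, are $\lesssim r_j^{-1}(1+(\mp z_j)_+/\ell_j)^{-2}$. Let $u_j^-$ be the minimum of $(\mp z_j)_+$ on the segment, and let $a_j=r_j^{-1}(1+u_j^-/\ell_j)^{-2}$. Along the segment $r_j$ changes by a factor of at most $1+s$. Therefore $|\mathcal B_j[\varphi_j^\pm]|+s^{-1}|\varphi_j-\varphi_j^\pm|\lesssim\jp s^Ca_j$, and
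\begin{equation}\label{Sprime}
|S'|+|P^\pm-\Pad|\lesssim1_{{\rm supp}\,\theta}\,(a_2\bar F_1+a_1\bar F_2)\,s^{-1}\lg s\;e^{-cs}.
\end{equation}

\subsection{The Errors and the Main Term}

In this subsection $\gamma$ is large. We use any frame in which $\gamma_j\gtrsim L^4$; then $\gamma_1\gamma_2\asymp\gamma^2$. We assume that
\begin{equation}\label{thin}
\ell_1\lesssim1\quad\hbox{and}\quad\ell_2\lesssim L^{-4}\qquad\hbox{on }{\rm supp}\,\theta .
\end{equation}
A {\it cell} is a subset of the transverse plane on which $r_1$ and $r_2$ vary by bounded factors. Put
$$h_\ell(u)=\frac1{\ell+u}\Big(1+\frac u{1+\ell}\Big)^{-3/4},\qquad m(\ell)=\Big(\frac{\lg\ell}{1+\ell}\Big)^{1/2}.$$

\begin{lem}\label{errors} (Errors)\\
(a) With maximum and minimum taken over ${\rm supp}\,\theta$,
$$\int\|S'(t)\|_2\,dt\lesssim\big(1+\max\ell_1\cdot\lg^2(\min\ell_2)\big)\,\frac{\sqrt{\ln(2+b)}}{\jp b}.$$
(b) For a cell $\mathcal C$,
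\begin{align*}
\|1_{\mathcal C}S(t)\|_2&\lesssim\frac{h_{\ell_2}(|t|)\,m(\ell_1)+1_{|t|\ge\ell_2}\,h_{\ell_1}(|t|)\,m(\ell_2)}{\max(r_1,r_2)},\\
\int\|1_{\mathcal C}S(t)\|_2\,dt&\lesssim\frac{\lg\ell_2\,\big(m(\ell_1)+m(\ell_2)\big)}{\max(r_1,r_2)} .
\end{align*}
(c) If $x$ is further restricted to points where $|z_j|\gtrsim\gamma^{1/2}(1+\ell_j)$ for $j=1$ or $j=2$, the bounds in (b) gain a factor $\gamma^{-1/8}$.
\end{lem}
\pf We have $F_j\asymp r_j^{-1}\ell_j(\ell_j+|z_j|)^{-2}$. The mean of $\ell(\ell+|\cdot|)^{-2}$ between $w$ and $w'$ is
\begin{equation}\label{mean}
\frac\ell{(\ell+|w|)(\ell+|w'|)}\quad\hbox{if }ww'\ge0,\qquad\hbox{and}\quad\lesssim\frac1{\ell+|w-w'|}\quad\hbox{otherwise}.
\end{equation}
Let $u_j$ be the maximum of $|z_j|$ on the segment. Treating $u_j\le2(1+s)$ and $u_j>2(1+s)$ separately, we get
\begin{equation}\label{Fbar}
\bar F_j\lesssim\jp s^C\,r_j^{-1}\,h_{\ell_j}(u_j)\Big(1+\frac{u_j}{1+\ell_j}\Big)^{-1/4}.
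\end{equation}
Since $z_1+z_2=-(v_1+v_2)t$, both $u_1+u_2^-$ and $u_2+u_1^-$ are at least $|t|$.

(a) For fixed $x_\perp$, $\ell_j\lesssim1$ and $w\ge0$,
\begin{align*}
\int_{u_j\ge w}h_{\ell_j}(u_j)^2\,\frac{\lg^2s}{s^2}\,e^{-cs}\,dz\,d^3y&\lesssim\int_w^\infty\min(u,1)\,\lg^3u\;h_{\ell_j}(u)^2\,du\\
&\lesssim\lg^4(w+\ell_j)\,(1+w)^{-5/2}.
\end{align*}
Either $u_1\ge|t|/2$ or $u_2^-\ge|t|/2$. So the term with $a_2\bar F_1$ in (\ref{Sprime}) has an $L^2(dz\,d^3y)$ norm bounded by a constant times
$$\frac1{r_1r_2}\Big(\frac{\lg^2|t|}{(1+|t|)^{5/4}}+\frac{\lg^2\ell_1}{(1+|t|/\ell_2)^2}\Big).$$
The other term is symmetric to this one. Now use (\ref{thin}), $\lg\ell_1\lesssim L$ and
\begin{equation}\label{r1r2}
\int(r_1r_2)^{-2}\,d^2x_\perp\lesssim\jp b^{-2}\ln(2+b).
\end{equation}

(b) If $u_2\ge|t|/2$ or $|t|\le\ell_2$, then $h_{\ell_2}(u_2)\lesssim h_{\ell_2}(|t|)$. Otherwise $h_{\ell_1}(u_1)\lesssim h_{\ell_1}(|t|)$. For the remaining factor,
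$$\iint h_{\ell_j}(u_j)^2e^{-c|z-z'|}\,dz\,dz'\lesssim\int_0^\infty\min(u,1)\,h_{\ell_j}(u)^2\,du\lesssim m(\ell_j)^2 .$$
The area of the cell is $\lesssim\min(r_1,r_2)^2$. With (\ref{S}) this proves the first bound. The second follows from $\int_w^\infty h_\ell\lesssim\lg(w+\ell)$.

(c) Use the last factor in (\ref{Fbar}), which has been discarded so far. \qed

The proof of (a) also shows that $\|P^\pm(t)-\Pad(t)\|_2\to0$ as $t\to\pm\infty$. Integrating over the two half-lines, we arrive at
\begin{equation}\label{duh}
Q=J-i\int_\RR U(0,t)\big((1-\theta)S+S'\big)U(t,0)\,dt,\qquad J=P^+(0)-P^-(0).
\end{equation}

\begin{lem}\label{jump} (The Jump)\\
As $\gamma\to\infty$, uniformly in $x_\perp$ and $\bb$,
$$\frac12\int|J(x,y)|^2\,dz\,d^3y=\theta^2\Big(\varrho_1\ln\frac{\gamma_1}{r_1}+\varrho_2\ln\frac{\gamma_2}{r_2}+\frac{o(L)}{r_1^2r_2^2}\Big).$$
The region $|z|\ge1$ contributes only $O((r_1r_2)^{-2})$.
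\end{lem}
\pf Write $J=J_1+J_2$, where $J_j$ contains $R_j$. As $\varphi_2^+-\varphi_2^-=v_2(\chi_2(x_\perp)-\chi_2(y_\perp))$ and $|\nabla\chi_2|\lesssim1/r_2$,
$$|J_1|=\theta\,\big|e^{iv_2\chi_2(x_\perp)}-e^{iv_2\chi_2(y_\perp)}\big|\,|R_1|\lesssim\theta\,r_2^{-1}\bar F_1\,\lg|x_\perp-y_\perp|\;e^{-cs}.$$
By (\ref{mean}) the region $zz'\ge0$ contributes $O((r_1r_2)^{-2})$. In the rest we use the variables of Proposition \ref{limit}, for which $dz\,dz'=|\xi|\,d\xi\,d\lambda$. By (\ref{mean}) again, for fixed $\delta>0$ the complement of $\ell_1/\delta<|\xi|<\delta$ contributes at most $C_\delta(r_1r_2)^{-2}$.

Inside this range apply Proposition \ref{limit}, $v_2\to1$, and dominated convergence in $(\lambda,y_\perp-x_\perp)$. The density is $\theta^2(\varrho_1+\epsilon\,(r_1r_2)^{-2})\,d\xi/|\xi|$, where $\epsilon\to0$ uniformly as $\delta\to0$ and $\gamma\to\infty$. The two signs of $\xi$ together give $2\varrho_1\ln(1/\ell_1)$, with the stated error. The term $J_2$ is treated in the same way.

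The same argument shows that the integrals of $|\Pi_-J_1|^2$ and $|\Pi_+J_2|^2$ are $o(L)\theta^2(r_1r_2)^{-2}$. By the Schwarz inequality, so is the cross term. \qed

\section{Proof of Theorem \ref{main}}\label{proof}

Put $c_0=14\nu_1^2\nu_2^2/(9\pi^3)$. For small $\delta$ consider the two annuli $\delta^{-1}\le r_j\le\delta b$. Outside them the integral of $(r_1r_2)^{-2}$ is at most $C_\delta\jp b^{-2}$. By Lemma \ref{const} in the Appendix, on each circle around $\bb_j$ in annulus $j$ the mean of $\varrho_1$ and the mean of $\varrho_2$ both equal
\begin{equation}\label{circle}
(c_0+\epsilon)\,r_j^{-2}b^{-2},\qquad\epsilon\to0\hbox{ uniformly as }\delta\to0 .
\end{equation}
There the two logarithms in Lemma \ref{jump} add up to $L-\ln b-\ln r_j+O(1)$. The exponent $K\ge2$ below is fixed in Section \ref{far}.

\subsection{Control of $Q$ for $b\le\gamma^{3/4}$}

Use the collider frame and $\rho_0=\gamma^{7/8}$. On ${\rm supp}\,\theta$ we have $\ell_j\lesssim\gamma^{-1/8}$. The set where $\theta\ne1$ is covered by cells with $r_1\asymp r_2\asymp2^k\gtrsim\rho_0$. Lemma \ref{errors} and (\ref{duh}) give
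$$\|Q-J\|_2\lesssim\jp b^{-1}\sqrt{\ln(2+b)}+L^{3/2}\gamma^{-7/8}.$$
For fixed $b$, Lemma \ref{jump} and (\ref{Kbound}) give $\frac12\|J\|_2^2=n(b)L+o(L)$. This proves (i), and also $N=O(L)$ uniformly for $b\le1$. For $b\ge1$, Lemma \ref{jump}, (\ref{r1r2}) and (\ref{circle}) give
$$\tfrac12b^2\|J\|_2^2=4\pi c_0I(b)+o(L^2).$$
This proves (ii) in the present range.

\subsection{Control of $Q$ for $\gamma^{3/4}\le b\le\gamma^K$}

In this range no single frame need make both sheets thin wherever pairs are created. Let $t_c$ be the collider time. Let $\Theta$ be the projection on the space of solutions which acts at $t_c=0$ by restriction to the half-space $r_1<r_2$. Then $\|Q\|_2^2=\|\Theta Q\|_2^2+\|(1-\Theta)Q\|_2^2$. By the symmetry between the nuclei it suffices to show
\begin{equation}\label{half}
\tfrac12b^2\|\Theta Q\|_2^2=2\pi c_0I(b)+o(L^2).
\end{equation}

By Theorem \ref{exist} we may compute $Q$ in the frame with
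$$\gamma_2=\min(bL^4,\gamma^2L^{-4}).$$
Then $L^4\lesssim\gamma_j\lesssim b\gamma^{1/2}$ and $|t_c|\lesssim b\gamma^{-1/2}(|t|+|z|)$. If $b\le\gamma^2L^{-8}$, take $\rho_0=\min(\gamma_1,b/100)$. Then $\ell_2\asymp L^{-4}$ on ${\rm supp}\,\theta$, and (\ref{thin}) holds. If $b>\gamma^2L^{-8}$, take $\theta=0$; in that case $I(b)=O(\ln^2L)$.

{\it The main term.} Points with $t=0$, $|z|\le1$ and $x_\perp\in{\rm supp}\,\theta$ are spacelike to the half-space $r_1\ge r_2$, $t_c=0$. So $\Theta$ acts as the identity on data supported there. When $\theta\neq0$ we have $\ln\gamma_1=L-\ln b+O(\ln L)$. Lemma \ref{jump}, (\ref{r1r2}) and (\ref{circle}) thus give (\ref{half}) with $J$ in place of $Q$.

It remains to show that $\Theta$ times the integral in (\ref{duh}) has norm $o(L/b)$. By Lemma \ref{errors}(a), $S'$ contributes $O(b^{-1}\sqrt L\ln^2L)$. For $(1-\theta)S$ we split the transverse plane into three regions, and each region into dyadic cells.

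{\it The region $r_2\le b/4$.} Points with $|t_c|<b/4$ are spacelike to the half-space that defines $\Theta$, so they do not contribute. The rest frame coordinates satisfy $\gamma_1z_1+\gamma_2z_2=-2\gamma vt_c$. At the other points we therefore have, for $j=1$ or $j=2$,
$$\frac{|z_j|}{1+\ell_j}\gtrsim\frac{\gamma b}{\gamma_j+r_j}\gtrsim\gamma^{1/2}.$$
There are $O(L)$ cells. By Lemma \ref{errors}(c) they contribute $O(b^{-1}L^{5/2}\gamma^{-1/8})$.

{\it The region $r_2>b/4$, $r_1>b/200$.} Here $\ell_2\gtrsim L^{-4}$ and $m(\ell_1)\lesssim\sqrt L$. The bounds of Lemma \ref{errors}(b) form a geometric series with sum $O(b^{-1}\sqrt L\ln L)$.

{\it The region $r_1\le b/200$.} Where $\theta\ne1$, both $\ell_1$ and $\ell_2$ are $\gtrsim L^{-4}$. Each of the $O(L)$ cells $2^k\le r_1<2^{k+1}$ contributes $O(b^{-1}\ln^{3/2}L)$, so the triangle inequality is not enough. Split the time integral for this cell at $|t|=2^{k-1}$. By finite propagation speed, the part $|t|\le2^{k-1}$ gives an operator whose range is supported in $2^{k-1}\le r_1\le2^{k+2}$. These sets have bounded overlap. The norms therefore add in squares, with total $O(b^{-1}\sqrt L\ln^{3/2}L)$. By the first bound in Lemma \ref{errors}(b), the parts $|t|>2^{k-1}$ contribute at most
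$$\frac Cb\sum_k\Big(\ln L\cdot m(\ell_1)+\sqrt{\ln L}\,\Big(\frac1{r_1}+\frac1{\gamma_1}\Big)^{3/4}\Big)\lesssim\frac{\ln^{5/2}L}b .$$
This proves (\ref{half}).

\subsection{Control of $Q$ for $b\ge\gamma^K$}\label{far}

We show that for large $b$
\begin{equation}\label{tail}
N(b,\gamma)\le\gamma^Cb^{-5/2},
\end{equation}
and we take $K=2C+2$. We use the collider frame. In this subsection $\lesssim$ and $O(\cdot)$ may hide fixed powers of $\gamma$. Let $D=|X_1-X_2|\asymp b+|t|$ and $\Pin(t)=U(t,0)\Pin U(0,t)$. By (\ref{Sfixed}),
$$\|Q\|_2+\|\Pin(t)-\Pad(t)\|_2\lesssim1/b .$$
Up to sign, the diagonal blocks of $Q$ with respect to $\Pin$ are those of $Q^2$. So it suffices to prove $\|(1-\Pin)Q\Pin\|_2\lesssim b^{-5/4}$.

Let $S_j(t)$ be $S(t)$ with both variables restricted to the ball of radius $\sqrt b$ around $X_j(t)$. By (\ref{Sfixed}), $\|S-S_1-S_2\|_2\lesssim D^{-2}b^{-1/4}$. In view of (\ref{Qad}) and the symmetry, we need only treat $S_1$.

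{\it Slow variation.} Let $\mathcal T_h$ be the translation by $h\dot X_1$. We claim that for $|h|\le\sqrt b$
\begin{equation}\label{slow}
\|\mathcal T_h^*S_1(t+h)\mathcal T_h-S_1(t)\|_2\lesssim\jp h\,D^{-2}b^{-1/4}.
\end{equation}
In (\ref{S}) the quantities $\varphi_1,\mathcal B_1,R_1$ are unchanged by this shift, and $|\mathcal B_1|\lesssim1$. The phase $\varphi_2$ changes by $O(s|h|D^{-2})$ and $\mathcal B_2$ by $O(s|h|D^{-3})$. The ball has volume $O(b^{3/2})$. So (\ref{slow}) follows if $e^{-i\varphi_2}R_2(\cdot,y)$ changes by $O(\jp hD^{-3})$ in $L^2$, for each $y$ in the ball.

To see this, conjugate $k_2$ with $e^{i\varphi_2(\cdot,y)}$ and subtract the constant $V_2(y^{(2)})/\gamma$. For large $b$ this constant is small compared with the gap of $k_2$ around $0$. The result is $k^0+\mathcal E_y$, where $k^0=D_0-\dot X_2\cdot p$ and
$$\mathcal E_y(x)=(\alpha-\dot X_2)\cdot\big(\nabla_x\varphi_2-A_2(x)\big)+\gamma^{-1}\big(V_2(x^{(2)})-V_2(y^{(2)})\big).$$
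This function is bounded, it is $O(D^{-2}s\jp s^2)$, and under the shift it changes by $O(\jp hD^{-3}s\jp s^2)$. By (\ref{sign}),
$$e^{-i\varphi_2}R_2(\cdot,y)=\frac1{2\pi}\int(k^0+\mathcal E_y-i\eta)^{-1}\mathcal E_y(k^0-i\eta)^{-1}\delta_y\,d\eta .$$
By Plancherel, $s\jp s^n(k^0-i\eta)^{-1}\delta_y$ has $L^2$ norm $O(\jp\eta^{-1/2})$ for each $n$. Both resolvents have norm $O(\jp\eta^{-1})$, and the free one has this bound also between polynomially weighted spaces. So replacing the first resolvent by the free one costs $O(D^{-4})$. What remains is linear in $\mathcal E_y$, and (\ref{slow}) follows.

{\it Averaging.} Choose a Schwartz function $w$, a fixed function rescaled by $\gamma$, with integral one and with Fourier transform supported in the gap of $k_1$ around $0$. Then
$$Y(t)=\int w(h)\,e^{ihk_1(t)}S_1(t)e^{-ihk_1(t)}\,dh$$
commutes with $P_1(t)$. In $\int U(0,t)S_1(t)U(t,0)\,dt$ substitute $t+h$ for $t$ and average with $w(h)$. The range $|h|>\sqrt b$ is negligible. For $|h|\le\sqrt b$ only points within distance $3\sqrt b$ of $X_1$ are involved, and there $W_2=O(1/D)$. By Duhamel's formula we may replace $U(t+h,t)$ by $\mathcal T_he^{-ihk_1(t)}$, with relative error $O(|h|/D)$. Together with (\ref{slow}) this gives, in Hilbert--Schmidt norm,
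$$\int U(0,t)S_1(t)U(t,0)\,dt=\int U(0,t)Y(t)U(t,0)\,dt+O(b^{-5/4}).$$

The kernel of $\Pad-P_1=(e^{i\varphi_2}-1)P_1+e^{i\varphi_1}R_2$ is $O(\jp{y-X_2}^{-1}s^{-2}e^{-cs})$. Hence $\Pin(t)-P_1(t)$ is $O(1/b)$ on functions supported within $3\sqrt b$ of $X_1$. It follows that $\|(1-\Pin(t))Y(t)\Pin(t)\|_2\lesssim b^{-1}D^{-2}$. This proves (\ref{tail}).

\subsection{End of the Proof}

By (\ref{tail}), $b^2N\to0$ uniformly for $b\ge\gamma^K$, where $I(b)=0$. This completes (ii). These impact parameters contribute $o(1)$ to $\sigma_{\rm tot}$, and $b\le1$ contributes $O(L)$. Since $\int_1^\infty I(b)\,db/b=L^3/12$, part (ii) gives
$$\sigma_{\rm tot}=2\pi\cdot4\pi c_0\,\frac{L^3}{12}+o(L^3)=\frac{28}{27\pi}\nu_1^2\nu_2^2L^3+o(L^3).$$
This is (iii). \qed

\noindent{\bf Proof of Corollary \ref{cor}: }Lemma \ref{const} shows that $\varrho_j>0$ far from the nuclei, so $n(b)>0$. The limits in Theorem \ref{exist} are uniform in $\bb$, so $\Pin$ and $\Pout$ are norm continuous in $\bb$. By (\ref{tail}) their difference is small for large $b$. Their relative index therefore vanishes for all $\bb$; that is, electrons and positrons come in equal numbers.

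Two projections with Hilbert--Schmidt difference decompose into blocks of dimension at most two. Hence the number of pairs is a sum of independent Bernoulli variables with total mean $N$. Its variance is at most $N$, and it vanishes with probability at most $e^{-N}$. Now use Theorem \ref{main}(i). \qed

\section{Appendix: The Density Far from the Nuclei}

\begin{lem}\label{const}
As $r_1,r_2\to\infty$, uniformly in $\bb$, we have $r_1^2r_2^2\varrho_j-\nu_1^2\nu_2^2\,\Omega(\phi)\to0$. Here $\phi$ is the angle between $x_\perp-\bb_1$ and $x_\perp-\bb_2$, and $\Omega$ is a continuous positive function with mean $14/(9\pi^3)$.
\end{lem}
\pf Take $j=1$. Let $a=\nabla\chi_1(x_\perp)$ and $a'=\nabla\chi_2(x_\perp)$. These vectors are parallel to $x_\perp-\bb_1$ and $x_\perp-\bb_2$, with $|a|\sim2|\nu_1|/r_1$ and $|a'|\sim2|\nu_2|/r_2$. The second derivatives of $\chi_j$ are $O(r_j^{-2})$. By (\ref{Kbound}) and dominated convergence we may linearize both phase factors at $x_\perp$.

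For the phase $e^{ia\cdot w}$, the kernel $K_\lambda$ is $e^{ia\cdot x_\perp}$ times the convolution kernel with symbol
$$\frac1{2\pi}\,\frac{M(p+a)M(p)}{\lambda\jp{p+a}^2+(1-\lambda)\jp p^2}.$$
By (\ref{MM}) its part linear in $a$ is
$$k_\lambda(p)=\frac{(1-2\lambda)\,a\cdot p+(a\times p)\,\alpha_1\alpha_2+\alpha\cdot a\,\beta}{2\pi\jp p^2}.$$
The factor $a'\cdot(x_\perp-y_\perp)$ acts on the symbol as $i\partial$, where $\partial=a'\cdot\nabla_p$. By Plancherel and $\int_0^1(1-2\lambda)^2d\lambda=\frac13$, the leading term of $\varrho_1$ is
$$\frac12\int_0^1\!\!\int|\partial k_\lambda|^2\,\frac{d^2p}{(2\pi)^2}\,d\lambda=\frac2{(2\pi)^4}\int\Big(\frac13\Big|\partial\frac{a\cdot p}{\jp p^2}\Big|^2+\Big|\partial\frac{a\times p}{\jp p^2}\Big|^2+|a|^2\Big|\partial\frac1{\jp p^2}\Big|^2\Big)d^2p .$$
Take $a,a'$ of unit length and put $u=\jp p^2$. The last integral is $2\pi\int_1^\infty(u-1)u^{-4}du=\pi/3$ for every angle, which gives the positivity. Averaged over the angle, each of the first two squares integrates to
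$$\frac14\int\sum_{i,k}\Big|\partial_{p_i}\frac{p_k}{\jp p^2}\Big|^2d^2p=\frac\pi4\int_1^\infty\Big(\frac2{u^2}-\frac{4(u-1)}{u^3}+\frac{4(u-1)^2}{u^4}\Big)du=\frac\pi3 .$$
The mean of $\Omega$ is therefore $16\cdot2(2\pi)^{-4}\cdot\frac73\cdot\frac\pi3=14/(9\pi^3)$. \qed

\end{document}
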